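\documentclass[fontsize=10pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amsmath,amsthm,amssymb}
\usepackage[a4paper]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{choice}{Choice}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\rb}{\overline{\rho}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\arccosh}{arccosh}

\begin{document}
\title{An explicit force for the vorticity blow-up of the 2D incompressible
non-homogeneous Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa turned their Boussinesq
singularity into a screened singularity of the 2D non-homogeneous Euler
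equations with $C^{1,\alpha}$ source terms, for every $\alpha<\sqrt{4/3}-1$.
We give a short proof of their theorem. The force, originally obtained from a
fixed-point argument, is given here by a closed formula. Its regularity follows
from one product estimate and the Poisson equation for the Boussinesq pressure.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The two models}

A planar ideal fluid with density $\rho>0$, velocity $u$ and pressure $P$,
driven by a mass source $f_\rho$ and an acceleration $f_u$, obeys the
non-homogeneous Euler equations
\begin{equation}\label{eq:Euler}
D_t\rho=f_\rho,\qquad D_tu=-\frac{\nabla P}{\rho}+f_u,\qquad\nabla\cdot u=0,
\end{equation}
where $D_t=\partial_t+u\cdot\nabla$. Small density fluctuations $\theta$ under
strong gravity are modeled by the Boussinesq system. In terms of the vorticity
$\omega=\partial_1u_2-\partial_2u_1$, it reads
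\begin{equation}\label{eq:Bous}
D_t\theta=f_\theta,\qquad D_t\omega=\partial_2\theta+f_\omega,\qquad
\nabla\cdot u=0.
\end{equation}

\subsection{Context}

The local theory of \eqref{eq:Euler} goes back to Marsden (1976)
\cite{Marsden}. Danchin (2010) \cite{Danchin} and Danchin and Fanelli (2011)
\cite{DF} developed it in Besov spaces, the latter including $C^{1,\alpha}$,
and gave continuation criteria. For constant density, smooth planar solutions
are global by the theorem of Wolibner (1933) \cite{Wolibner}. The works closest
to this paper use the layer constructions introduced for forced equations by
C\'ordoba and Mart\'inez-Zoroa \cite{CM23,CM24}.
\begin{itemize}
\item C\'ordoba, La\'in-Sanclemente and Mart\'inez-Zoroa (2025) \cite{CLM25}
built singular solutions of \eqref{eq:Bous} with H\"older sources. Alp\"oge and
Buckmaster (2026) \cite{AB} later obtained smooth sources with a different
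solution, which plays no role here.
\item In \cite{CLM26} (2026), the authors of \cite{CLM25} transferred their
solution to \eqref{eq:Euler} by means of a fixed-point argument. The same
argument is outlined in the notes of La\'in-Sanclemente (2026) \cite{Lain}. We
know of no other proof of that result.
\end{itemize}

\subsection{Force decomposition and screening}

Let $\rho$ be bounded above and away from zero. At each time, a field
$f_u\in L^2(\R^2)$ splits uniquely as
\begin{equation}\label{eq:canonical}
f_u=\frac{\nabla\phi}{\rho}+\nabla^\perp\psi,\qquad
\nabla\phi,\nabla\psi\in L^2(\R^2),
\end{equation}
the two terms being orthogonal in $L^2(\rho\dd x)$. This is the canonical
decomposition of \cite{CLM26}. The first term can be moved into the pressure,
so only the second one affects the motion.

\begin{defn}[\cite{CLM26}]\label{def:screened}
A singular solution of \eqref{eq:Euler} with sources in the well-posedness
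class is called \textbf{screened} when $\nabla^\perp\psi$ is less regular than
$f_u$.
\end{defn}

\subsection{Main result}

We prove the main theorem of \cite{CLM26}.

\begin{thm}\label{thm:main}
Fix $0<\alpha<\alpha_*\coloneqq\sqrt{4/3}-1$. For every large enough constant
$\rb$, system \eqref{eq:Euler} has a solution on $[0,1)\times\R^2$ with the
following properties.
\begin{enumerate}
\item The vorticity blows up: $\int_0^1\norm{\omega(t)}_{L^\infty}\dd t=\infty$.
\item On the closed time interval $[0,1]$, we have
$f_\rho\in C^0_tC^{1,\alpha}_{x,c}$ and
$f_u\in C^0_tC^{1,\alpha}_x\cap C^0_tL^2_x$.
\item $\rho=\rb+\theta$, and $(\theta,u)$ is one of the solutions of
\eqref{eq:Bous} from \cite{CLM25}, which are singular at $t=1$.
\item $\rho$ and $u$ are smooth on $[0,1)\times\R^2$, and $\nabla\rho$ and $u$
vanish outside a fixed ball.
\item The singularity is screened. In fact,
$\limsup_{t\to1^-}\norm{\nabla^\perp\psi(t)}_{C^1}=\infty$.
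\end{enumerate}
\end{thm}

\begin{rem}
The pair $(\theta,u)$ does not depend on $\rb$. We obtain points 1--4 for every
$\rb>\sup|\theta|$, and point 5 for all of these values with at most one
exception.
\end{rem}

\begin{rem}
Point 3 makes the solution of \cite{CLM25} part of the statement, so it is our
starting point, as it is in \cite{CLM26}. We take from \cite{CLM25} the
definition of that solution and the main theorem, both recalled in subsection
\ref{subsec:construction}. We use none of the auxiliary estimates of
\cite{CLM25} and none of the results of \cite{CLM26}.
\end{rem}

\subsection{Notation}

We write $\nabla^\perp=(-\partial_2,\partial_1)$ and $e_1=(1,0)$, and
$\Delta^{-1}$ is convolution with $\frac1{2\pi}\ln|x|$. The closed ball of
center $c$ and radius $r$ is $B(c,r)$. The H\"older seminorm on a set $E$ is
$[h]_{\alpha,E}$, with $E$ omitted if $E=\R^2$, and
\[
\norm{h}_{C^\alpha}=\norm{h}_{L^\infty}+[h]_\alpha,\qquad
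\norm{h}_{C^{1,\alpha}}=\norm{h}_{L^\infty}+\norm{\nabla h}_{C^\alpha}.
\]
By $C^0_tX_x$ we mean $C([0,1];X(\R^2))$, and a subscript $c$ indicates support
in a fixed compact set. Constants in $\lesssim$ may depend on $\alpha$, on the
Boussinesq solution and on $\rb$, but never on the time $t$ or the layer index
$n$.

\section{Idea and outline of the proof}

\subsection{Choosing the pressure}

Set $\rho=\rb+\theta$. Any pressure $P$ yields a solution of \eqref{eq:Euler}
once we define $f_u=D_tu+\nabla P/\rho$. The only issue is to find a $P$ that
makes this field regular.

The Boussinesq velocity satisfies $D_tu=F-G$, where $F$ is a regular force,
$G=\nabla p+\theta e_1$, and $p$ is the Boussinesq pressure. Ignore decay at
infinity and try $P=\rb\,(p-g(t)\cdot x)$. This gives
\[
f_u=F-g-\frac{\theta}{\rho}\,\bigl(G+\rb e_1-g\bigr).
\]
At time $t$, the function $\theta$ lives in a ball $B(c(t),r(t))$ with
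$r(t)\to0$, and we choose $g$ so that the last bracket vanishes at $c(t)$. The
$C^{1,\alpha}$ norm of $\theta$ grows at most like $r^{-4/5}$, while the Poisson
equation for $p$ shows that the bracket is $O(r^{5/6})$ on the ball. Since
$\frac56>\frac45$, the product tends to zero.

\subsection{Relation with the original proof}

Three ideas come from \cite{CLM26}: the ansatz $\rho=\rb+\theta$, the use of a
localized vector $g(t)$ to cancel the coefficient of $\nabla\theta$ at one
point, and the derivation of screening from the necessity of that cancellation.
There the force is sought through the vorticity equation, which contains both
$f_u$ and its curl. Solving it takes a contraction argument with a specially
designed cut-off, followed by two bootstrap steps.

When the pressure is prescribed, no equation is left to solve. The Poisson
equation also replaces the layer-by-layer estimate of $D_tu$. Finally, we need
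no asymptotics for the layer dynamics and no parity argument, because the size
of $\theta$ can be read off from the regularity of $f_\theta$.

Section \ref{sec:Holder} contains the product estimate, and section
\ref{sec:Bous} the bounds on $(\theta,u)$. We estimate $G$ in section
\ref{sec:pressure}, define the force in section \ref{sec:force} and conclude in
section \ref{sec:proof}.

\section{A product estimate in H\"older spaces}\label{sec:Holder}

\begin{lem}\label{lem:product}
Let $f,H\in C^{1,\alpha}(\R^2)$, with $f$ supported in $B=B(c,r)$. Then, with
an absolute constant,
\[
\norm{f\,(H-H(c))}_{C^{1,\alpha}}\lesssim
r^\alpha[H]_{\alpha,B}\norm{f}_{C^{1,\alpha}}
+\norm{f}_{C^\alpha}\norm{H}_{C^{1,\alpha}}.
\]
\end{lem}

\begin{proof}
We may assume $H(c)=0$. The last term controls $\norm{fH}_{L^\infty}$ and
$\norm{f\nabla H}_{C^\alpha}$, so only $H\nabla f$ remains. It vanishes on
$\partial B$ and outside $B$, so its $C^\alpha$ norm can be computed on $B$.
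There $|H|\le r^\alpha[H]_{\alpha,B}$ and
$|\nabla f|\le r^\alpha[\nabla f]_\alpha$. Hence
\[
\norm{H\nabla f}_{L^\infty}\le r^\alpha[H]_{\alpha,B}\norm{\nabla f}_{L^\infty},
\qquad
[H\nabla f]_{\alpha,B}\le2r^\alpha[H]_{\alpha,B}[\nabla f]_\alpha.\qedhere
\]
\end{proof}

\section{The Boussinesq solution}\label{sec:Bous}

\subsection{Summary of the construction}\label{subsec:construction}

The solution of \cite{CLM25} depends on parameters $N_0>2$,
$\gamma\in(\frac12,1)$ and $\delta,Y>0$. They determine the scales
\[
N_{n+1}=N_n^{1/(1-\gamma)},\qquad M_n=YN_n^\delta,\qquad
\lambda_n=N_n^{-\alpha_*(1+\alpha_*)},
\]
and the times $0=t_1<t_2<\dots\to1$, given by
\begin{equation}\label{eq:times}
M_{n-1}(1-t_n)=\arccosh(N_n^{\alpha_*}).
\end{equation}
Let $\varphi$ be an even smooth cut-off, equal to $1$ on $[-8\pi,8\pi]$ and
supported in $[-16\pi,16\pi]$. Then $\theta=\sum_{n\ge1}\theta_n$ and
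$u=\sum_{n\ge1}u_n$, with $u_n=-\nabla^\perp\Psi_n$. Layer $n$ is zero before
$t_n$. For $t\in[t_n,1]$, in the coordinates
$y=\bigl(a_n(t)(x_1-c_n(t)),\,b_n(t)x_2\bigr)$, it is
\begin{equation}\label{eq:layers}
\begin{aligned}
\Psi_n&=\frac{A_n}{a_n^2+b_n^2}\,
\varphi(\lambda_ny_1)\varphi(\lambda_ny_2)\sin y_1\sin y_2,\\
\theta_n&=-\frac{A_n'}{b_n}\,
\varphi(\lambda_ny_1)\varphi(\lambda_ny_2)\sin y_1\cos y_2.
\end{aligned}
\end{equation}
The smooth functions of time $A_n$, $a_n>0$, $b_n>0$ and $c_n$ satisfy the
following.
\begin{enumerate}
\item $A_n$ increases from $0$ to $2M_n$ on $[t_n,t_{n+1}]$, and $A_n'=0$
outside $(t_n,t_{n+1})$. In particular, $\theta=\theta_n$ on $[t_n,t_{n+1}]$ and
$\theta(t_n)=0$.
\item $a_nb_n=N_n^2$, $b_n(1)=N_n$ and, on $[t_n,1]$,
\begin{equation}\label{eq:ode}
\frac{b_n'}{b_n}=\sum_{m<n}\frac{A_ma_mb_m}{a_m^2+b_m^2}\cos\bigl(a_m(c_n-c_m)\bigr),
\qquad
c_n'=\sum_{m<n}\frac{A_mb_m}{a_m^2+b_m^2}\sin\bigl(a_m(c_n-c_m)\bigr).
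\end{equation}
\item Layer $n+1$ starts at the offset
$d_n\coloneqq c_{n+1}(t_{n+1})-c_n(t_{n+1})=N_n^{-1}\arcsin(N_{n+1}^{-\alpha_*})$.
\end{enumerate}
These definitions are also collected in \cite[Section 4.1]{CLM26}. In the
notation used there, $N_0=C$, $A_n=B_n(a_n^2+b_n^2)$ and
$c_n(t)=\phi_1^{(n)}(t,0)$.

\begin{thm}[{\cite[Theorem 1 and Remark 5]{CLM25}}]\label{thm:Bous}
Given $\alpha\in(0,\alpha_*)$, the parameters can be chosen, with $\delta$ as
small as desired, so that $(\theta,u)$ is a smooth solution of \eqref{eq:Bous}
on $[0,1)\times\R^2$ with
\[
f_\theta\in C^0_tC^{1,\alpha}_{x,c},\qquad f_\omega\in C^0_tC^\alpha_{x,c},
\qquad\int_0^1\norm{\nabla\theta(t)}_{L^\infty}\dd t=\infty.
\]
\end{thm}

\begin{choice}
We fix a solution given by Theorem \ref{thm:Bous} with $\delta\le\frac1{25}$.
\end{choice}

Crude exponents will be enough. We only use that $\alpha<\alpha_*<\frac16$ and
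$N_n^{-1/5}\le\lambda_n\le1$. Since $\gamma>\frac12$, we have
$N_n^2=o(N_{n+1})$. Consequently, $\sum_{m<n}N_m^s=o(N_n^s)$ and
$\sum_nN_n^{-s}<\infty$ for every $s>0$.

\subsection{Shape and position of the layers}

By \eqref{eq:layers}, layer $n$ is supported in the closed rectangle $Q_n(t)$
with center $(c_n(t),0)$ and half-sides $16\pi/(\lambda_na_n)$ and
$16\pi/(\lambda_nb_n)$.

\begin{lem}\label{lem:shape}
On $[t_n,1]$ we have $N_n^{4/5}\lesssim a_n,b_n\lesssim N_n^{6/5}$. Both sides
of $Q_n(t)$ are $\lesssim N_n^{-3/5}$, and the shorter one is
$\lesssim N_n^{-4/5}$.
\end{lem}

\begin{proof}
By \eqref{eq:ode}, $|b_n'/b_n|\le\sum_{m<n}M_m=(1+o(1))M_{n-1}$. Integrating
back from $t=1$ and using \eqref{eq:times}, we get, for large $n$,
\[
\Bigl|\ln\frac{b_n(t)}{N_n}\Bigr|\le(1+o(1))\arccosh(N_n^{\alpha_*})
=(\alpha_*+o(1))\ln N_n\le\tfrac15\ln N_n.
\]
The implicit constants absorb the finitely many remaining $n$. The same bounds
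hold for $a_n=N_n^2/b_n$. The claims on $Q_n(t)$ follow from
$\lambda_n\ge N_n^{-1/5}$ and $\max\{a_n,b_n\}\ge N_n$.
\end{proof}

\begin{prop}\label{prop:support}
All the rectangles $Q_n(t)$ lie in one closed ball $D$. Moreover, there are a
continuous curve $c:[0,1]\to\R^2$ and a constant $K$ such that $\theta(t)$ is
supported in $B(c(t),r(t))$, where
\[
r(t)\coloneqq KN_n^{-3/5}\qquad\text{for }t\in[t_n,t_{n+1}).
\]
\end{prop}

\begin{proof}
We have $b_m/(a_m^2+b_m^2)\le1/N_m$, so \eqref{eq:ode} gives
$|c_n'|\le V\coloneqq\sum_m2M_m/N_m<\infty$. Also $0<d_n\le2/N_n$. Define
\[
c(t)=\Bigl(c_n(t)+\frac{t-t_n}{t_{n+1}-t_n}\,d_n,\;0\Bigr),\qquad
t\in[t_n,t_{n+1}].
\]
This curve is continuous on $[0,1)$ and has length at most $V+\sum_nd_n<\infty$,
so it extends continuously to $t=1$. On $[t_n,t_{n+1}]$ it stays within $2/N_n$
of the center of $Q_n(t)$, and on $[t_n,1]$ we have $|c_n|\le|c(t_n)|+V$. Both
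claims now follow from Lemma \ref{lem:shape}.
\end{proof}

\begin{rem}
The motion of the center matters. In \cite[Section 4.4]{CLM26}, a bound on
$c_n(1)$ is used to place layer $n$, at all times, in a ball around the final
point $c(1)$ with radius comparable to the size of the layer. We could not
justify that step: by the pendulum description in \cite[Section 4.1]{CLM26},
$c_n$ travels a distance of order $1/N_{n-1}\gg N_n^{-3/5}$. Making the
cancellation at $c(t)$ avoids the issue.
\end{rem}

\subsection{Upper bounds}

The spatial profiles in \eqref{eq:layers} have $y$-derivatives of every order
bounded uniformly in $n$, because $\lambda_n\le1$. By Lemma \ref{lem:shape},
each $x$-derivative therefore costs at most a factor $N_n^{6/5}$, and a
$C^\alpha$ seminorm at most $N_n^{6\alpha/5}$.

\begin{prop}\label{prop:upper}
The gradient $\nabla u$ extends to an element of $C^0_tL^{24}_x$, and for $t<1$
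\begin{equation}\label{eq:upper}
\norm{\theta}_{C^\alpha}\lesssim r,\qquad
\norm{\theta}_{C^{1,\alpha}}+\norm{\nabla u}_{C^\alpha}^2\lesssim r^{-4/5}.
\end{equation}
\end{prop}

\begin{proof}
The denominator $a_n^2+b_n^2$ in \eqref{eq:layers} absorbs two derivatives of
$\Psi_n$. Thus
\begin{equation}\label{eq:un}
\norm{\nabla u_n}_{L^\infty}\lesssim M_n,\qquad
\norm{\nabla u_n}_{C^\alpha}\lesssim M_nN_n^{6\alpha/5}\lesssim N_n^{6/25}.
\end{equation}
The area of $Q_n(t)$ is $\lesssim N_n^{-6/5}$, so
$\norm{\nabla u_n}_{L^{24}}\lesssim N_n^{1/25-1/20}$. Hence $\sum_n\nabla u_n$
converges in $C^0_tL^{24}_x$.

Now let $t\in[t_n,t_{n+1})$, so that $r^{-4/5}$ is a constant multiple of
$N_n^{12/25}$. Only the first $n$ layers are present, and \eqref{eq:un} gives
$\norm{\nabla u}_{C^\alpha}^2\lesssim N_n^{12/25}$.

To bound $\theta=\theta_n$, note that $f_\theta=D_t\theta_n$ vanishes outside
$Q_n(t)$. So $f_\theta$ and $\nabla f_\theta$ vanish on $\partial Q_n(t)$, and
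every point of $Q_n(t)$ is at distance $\lesssim N_n^{-4/5}$ from this boundary.
Since $f_\theta$ is bounded in $C^{1,\alpha}$, Taylor's formula gives
$|f_\theta|\lesssim N_n^{-\frac45(1+\alpha)}$. We integrate $D_t\theta=f_\theta$
along the trajectories of $u$, starting from $\theta(t_n)=0$, and evaluate at
$y=(\frac\pi2,0)$:
\[
\frac{A_n'(t)}{b_n(t)}\le\norm{\theta(t)}_{L^\infty}
\lesssim N_n^{-\frac45(1+\alpha)}.
\]
Going back to \eqref{eq:layers}, we conclude that
\[
\norm{\theta}_{C^\alpha}\lesssim N_n^{-\frac45+\frac25\alpha}\le N_n^{-3/5},
\qquad
\norm{\theta}_{C^{1,\alpha}}\lesssim N_n^{\frac25(1+\alpha)}\le N_n^{12/25}.
\qedhere
\]
\end{proof}

\subsection{Lower bounds}

\begin{prop}\label{prop:lower}
\leavevmode
\begin{enumerate}
\item $\int_0^1\norm{\omega(t)}_{L^\infty}\dd t=\infty$.
\item There are times $s_n\to1^-$ and points $\xi_n\in D$ with
$\partial_1\theta(s_n,\xi_n)=0$ and $\partial_2\theta(s_n,\xi_n)\to\infty$.
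\end{enumerate}
\end{prop}

\begin{proof}
Let $z_n(t)\in Q_n(t)$ be the point with coordinates
$y=(\frac\pi2,\frac\pi2)$ in layer $n$. The cut-offs equal $1$ near it, so at
this point
\[
\nabla^\perp\cdot u_n=-\Delta\Psi_n=A_n,\qquad\nabla\theta_n=(0,A_n').
\]

1. Let $t\in[t_{n+1},1)$ with $n$ large. The second coordinate of $z_n(t)$ is
$\pi/(2b_n)\gtrsim N_n^{-6/5}$. All later layers are supported where
$|x_2|\lesssim N_{n+1}^{-3/5}=o(N_n^{-6/5})$, so they do not reach $z_n(t)$. By
\eqref{eq:un}, the earlier layers contribute $o(M_n)$ to the vorticity. As
$A_n(t)=2M_n$, we obtain $\omega(t,z_n(t))\ge M_n$. By \eqref{eq:times},
\[
\int_0^1\norm{\omega(t)}_{L^\infty}\dd t\ge M_n(1-t_{n+1})
=\arccosh(N_{n+1}^{\alpha_*})\xrightarrow[n\to\infty]{}\infty.
\]

2. The mean value theorem provides $s_n\in(t_n,t_{n+1})$ with
$A_n'(s_n)\ge2M_n$. Take $\xi_n=z_n(s_n)$.
\end{proof}

\section{Estimates for the Boussinesq pressure}\label{sec:pressure}

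For $h$ supported in the ball $D$, we use the classical bounds
\begin{align}
\norm{\nabla\Delta^{-1}h}_{C^{5/6}}&\lesssim\norm{h}_{L^{12}},\label{eq:CZ}\\
\norm{\nabla\Delta^{-1}h}_{C^{1,\alpha}}&\lesssim\norm{h}_{C^\alpha},
\label{eq:Schauder}\\
\norm{\nabla\Delta^{-1}h}_{L^2}&\lesssim\norm{h}_{L^\infty}
\quad\text{if }\textstyle\int h=0.\label{eq:L2}
\end{align}
The first combines the Calder\'on--Zygmund and Morrey inequalities, and the
second is the Schauder estimate for the Newtonian potential; see
\cite[Chapters 4, 7 and 9]{GT}. The third holds because $\nabla\Delta^{-1}h$ is
bounded and, when $h$ has mean zero, decays like $|x|^{-2}$.

Let $\sigma=\sum_{i,j}\partial_iu_j\,\partial_ju_i$, and define
\[
p=-\Delta^{-1}(\sigma+\partial_1\theta),\qquad G=\nabla p+\theta e_1,\qquad
F=\nabla^\perp\Delta^{-1}f_\omega.
\]
These functions are smooth on $[0,1)\times\R^2$ and do not involve $\rb$.

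\begin{prop}\label{prop:G}
We have $D_tu=F-G$ and $F\in C^0_tC^{1,\alpha}_x\cap C^0_tL^2_x$. The function
$t\mapsto G(t,c(t))$ has a limit $\ell\in\R^2$ as $t\to1^-$. Moreover, for
$t<1$ and $B=B(c(t),r(t))$,
\begin{equation}\label{eq:G}
\norm{G}_{C^{1,\alpha}}\lesssim r^{-4/5},\qquad
r^\alpha[G]_{\alpha,B}\lesssim r^{5/6}.
\end{equation}
\end{prop}

\begin{proof}
For $t<1$, the field $W=D_tu+\theta e_1$ is smooth and supported in $D$. Its
divergence is $\sigma+\partial_1\theta$, and its curl is $f_\omega$ by
\eqref{eq:Bous}. Applying $\Delta^{-1}$ to the identity
$\Delta W=\nabla(\nabla\cdot W)+\nabla^\perp(\nabla^\perp\cdot W)$ gives
$W=F-\nabla p$, that is, $D_tu=F-G$. Being the curl of $W$, the function
$f_\omega$ is supported in $D$ and has mean zero, also at $t=1$ by continuity.
The claim on $F$ follows from \eqref{eq:Schauder} and \eqref{eq:L2}.

The first bound in \eqref{eq:G} follows from \eqref{eq:Schauder} and
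\eqref{eq:upper}, since
$\norm{\sigma}_{C^\alpha}\lesssim\norm{\nabla u}_{C^\alpha}^2$. Next, write
\[
G=G_u+G_\theta,\qquad G_u=-\nabla\Delta^{-1}\sigma,\qquad
G_\theta=\theta e_1-\partial_1\nabla\Delta^{-1}\theta.
\]
By Proposition \ref{prop:upper}, $\sigma\in C^0_tL^{12}_x$, so \eqref{eq:CZ}
gives $G_u\in C^0_tC^{5/6}_x$. By \eqref{eq:Schauder} and \eqref{eq:upper},
$\norm{G_\theta}_{C^\alpha}\lesssim r$. Therefore
$G(t,c(t))\to\ell\coloneqq G_u(1,c(1))$, and
\[
r^\alpha[G]_{\alpha,B}\lesssim r^{5/6}[G_u]_{5/6}+r^\alpha[G_\theta]_\alpha
\lesssim r^{5/6}.\qedhere
\]
\end{proof}

\section{The explicit force}\label{sec:force}

By \eqref{eq:upper}, $\theta$ is bounded. Fix $\rb>\sup|\theta|$ and a function
$\chi\in C^\infty_c(\R^2)$ equal to $1$ near $D$.

\begin{choice}\label{choice:P}
We take $\rho=\rb+\theta$ and $P=\rb\,(p-\Phi)$, where
\[
\Phi(t,x)=\chi(x)\,g(t)\cdot x,\qquad g(t)=G(t,c(t))+\rb e_1.
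\]
The sources are $f_\rho=f_\theta$ and $f_u=D_tu+\nabla P/\rho$.
\end{choice}

With this choice, \eqref{eq:Euler} holds on $[0,1)\times\R^2$. By Proposition
\ref{prop:G}, $g$ is continuous on $[0,1]$, with $g(1)=\ell+\rb e_1$.

\begin{prop}\label{prop:force}
We have
\begin{equation}\label{eq:force}
f_u=F-\nabla\Phi-R,\qquad R\coloneqq\frac{\theta}{\rho}\,\bigl(G-G(t,c(t))\bigr),
\end{equation}
and $\norm{R(t)}_{C^{1,\alpha}}\lesssim r(t)^{1/30}$.
\end{prop}

\begin{proof}
We use $\rb/\rho=1-\theta/\rho$ and the fact that $\nabla\Phi=g$ on the support
of $\theta$:
\[
\begin{aligned}
f_u&=F-\nabla p-\theta e_1+\Bigl(1-\frac\theta\rho\Bigr)(\nabla p-\nabla\Phi)\\
&=F-\nabla\Phi-\frac\theta\rho\,(\nabla p+\rho e_1-g).
\end{aligned}
\]
The last bracket equals $G+\rb e_1-g=G-G(t,c(t))$, which proves
\eqref{eq:force}.

The density $\rho$ is bounded away from zero and bounded in $C^\alpha$, so
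$1/\rho$ is bounded in $C^\alpha$. As
$\nabla(\theta/\rho)=\rb\rho^{-2}\nabla\theta$, the bounds \eqref{eq:upper} give
$\norm{\theta/\rho}_{C^\alpha}\lesssim r$ and
$\norm{\theta/\rho}_{C^{1,\alpha}}\lesssim r^{-4/5}$. We now apply Lemma
\ref{lem:product} with $f=\theta/\rho$ and $H=G$. By Proposition
\ref{prop:support} and \eqref{eq:G},
\[
\norm{R}_{C^{1,\alpha}}\lesssim r^{5/6}\,r^{-4/5}+r\cdot r^{-4/5}
\lesssim r^{1/30}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\subsection{Blow-up with regular sources}

Consider the solution of Choice \ref{choice:P}. Point 1 of Theorem
\ref{thm:main} is the first part of Proposition \ref{prop:lower}. Point 3 holds
by construction. Point 4 and the regularity of $f_\rho$ follow from Theorem
\ref{thm:Bous} and Proposition \ref{prop:support}.

It remains to check that each term in \eqref{eq:force} belongs to
$C^0_tC^{1,\alpha}_x\cap C^0_tL^2_x$. For $F$, this is Proposition
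\ref{prop:G}. For $\nabla\Phi$, it follows from the continuity of $g$. The term
$R$ is supported in $D$. It is continuous on $[0,1)$ with values in
$C^{1,\alpha}$, because $\theta/\rho$ and $G$ are smooth there and $c$ is
continuous. By Proposition \ref{prop:force}, it extends continuously to $t=1$
with $R(1)=0$. This proves point 2.

\subsection{Screening}

The next result gives point 5 for every admissible $\rb\ne-\ell_1$, and so
completes the proof of Theorem \ref{thm:main}.

\begin{prop}
If $\nabla^\perp\psi(t)$ stays bounded in $C^1$ as $t\to1^-$, then
$\rb=-\ell_1$.
\end{prop}

\begin{proof}
For $t<1$, set $w=\nabla\phi/\rho$ and $v=\nabla^\perp\psi-F$. Comparing
\eqref{eq:canonical} with \eqref{eq:force}, we find
\begin{equation}\label{eq:w}
w=-\nabla\Phi-R-v.
\end{equation}
The field $v$ is divergence-free and belongs to $L^2$, so it is orthogonal in
$L^2$ to the gradients $\rho w$ and $\rb\nabla\Phi$. Multiplying \eqref{eq:w} by
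$\rho v$ and integrating, we get
\[
\int\rho|v|^2\dd x=-\int(\theta\nabla\Phi+\rho R)\cdot v\dd x.
\]
Hence $\norm{v}_{L^2}\lesssim\norm{\theta}_{L^2}+\norm{R}_{L^2}\to0$ as
$t\to1^-$.

By hypothesis, $v$ and $w=f_u-\nabla^\perp\psi$ are bounded in $C^1$ for $t$
near $1$. The inequality
$\norm{v}_{L^\infty}^2\lesssim\norm{v}_{L^2}\norm{\nabla v}_{L^\infty}$ then
shows that $v\to0$ uniformly. Evaluating \eqref{eq:w} at the points of
Proposition \ref{prop:lower} gives
\[
w_1(s_n,\xi_n)\longrightarrow-g_1(1)=-(\ell_1+\rb).
\]
On the other hand, $\rho w$ is curl-free. At $(s_n,\xi_n)$, where
$\partial_1\theta=0$, this says that
\[
w_1\,\partial_2\theta=\rho\,\nabla^\perp\cdot w.
\]
The right-hand side is bounded and $\partial_2\theta(s_n,\xi_n)\to\infty$. Thus
$w_1(s_n,\xi_n)\to0$, and $\ell_1+\rb=0$.
\end{proof}

\begin{rem}
The force can also be made compactly supported. Outside $D$ we have
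$F=\nabla p$, so taking $P=\rb\,(\chi p-\Phi)$ replaces $F$ by
$\chi F+p\nabla\chi$ in \eqref{eq:force} and leaves $\nabla^\perp\psi$
unchanged. The term $p\nabla\chi$ belongs to $C^0_tC^{1,\alpha}_{x,c}$, because
on the support of $\nabla\chi$ the pressure $p$ is an integral of smooth kernels
against $\sigma,\theta\in C^0_tL^1_x$.
\end{rem}

\end{document}
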